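\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ocs}{\textsc{ocs}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\title[Orthogonal complex structures]{Orthogonal complex structures\\ on Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

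\begin{document}

\begin{abstract}
We prove that every orthogonal complex structure on $\R^6$ is a warped product. No growth condition is needed, and singularities may be allowed along a closed set of zero area. The proof computes the degree of a section with holomorphic image of the twistor bundle, although this image is in general transcendental. For every $n\geq 2$, an orthogonal complex structure on the complement of a closed set of zero length in $S^{2n}$ is shown to extend to the complement of a point, and the structures on $\R^{2n}$ are identified with the holomorphic fibrations of $\C^{2n}$ by isotropic $n$-planes. They need not be warped products for $n=4$ and need not be Stein for $n\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the problem of finding all complex structures on $\R^{2n}$ for which the Euclidean metric is Hermitian.

Such a structure is called an orthogonal complex structure (\ocs). Wood~\cite{Wood} proved that every \ocs{} on $\R^4$ is constant. Salamon and Viaclovsky~\cite{SV} proved that, up to a conformal transformation, this remains true if a closed set of zero length is removed. From dimension six on there are non-constant examples~\cite{BW,BSV}. On $\R^6=\R^4\times\C$ one may take the \emph{warped product} $J_1(\zeta)\oplus J_0$, where $J_1(\zeta)$ is a constant structure on $\R^4$ which depends holomorphically on $\zeta\in\C$. Borisov, Salamon and Viaclovsky~\cite{BSV} showed that every \ocs{} of finite energy on $\R^6$ has this form, and that an asymptotically constant \ocs{} on $\R^{2n}$ is constant. The structures which descend to a torus were determined by Khan, Yang and Zheng~\cite{KYZ} for $n=3$ and recently by Wang, Yau and Zheng~\cite{WYZ} for all $n$. All these results in dimension at least six assume something about the behaviour at infinity. They leave open whether an arbitrary \ocs{} on $\R^6$ is a warped product, and whether the theorem of~\cite{SV} has a counterpart in higher dimensions.

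We answer both questions. Let $K\subset S^{2n}$ be closed and let $J$ be an \ocs{} on $S^{2n}\setminus K$. If $n=3$ and the Hausdorff measure $\H^2(K)$ vanishes, then $J$ is conformally equivalent to the restriction of a warped product on $\R^6$ (Theorem~\ref{six}). This fails when $K$ is a $2$-sphere. If $n\geq 2$ is arbitrary and $\H^1(K)=0$, then $J$ extends to the complement of a single point (Theorem~\ref{remove}). The resulting structures on $\R^{2n}$ correspond bijectively to the holomorphic fibrations of $\C^{2n}$ by isotropic affine $n$-planes (Theorem~\ref{entire}). One consequence is that every complete flat Hermitian manifold is balanced, as was known in the compact case~\cite{Gau}.

Our approach follows Mettler~\cite{Met}. He identifies the torsion-free reductions of a $\beta$-integrable $2$-Segre structure with the sections of a twistor bundle that have holomorphic image. On the Grassmannian he then finds all such sections by computing their degree on slices of the twistor space. An \ocs{} is likewise a section with holomorphic image~\cite{OR,BSV}. Here the image is not compact, and the energy condition in~\cite{BSV} serves to make its closure algebraic. We observe that a degree can be computed without this. The slices we use are the fibres of the twistor bundle over the \emph{complex} points of the sphere. Each of them lies over a compact set, a round sphere of codimension two, and so the behaviour of $J$ at infinity does not enter.

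The plan of the article is the following. In \S\ref{def} we recall the twistor bundle and attach a focal divisor to an \ocs. In \S\ref{degree} we compute the degree and locate this divisor. Dimension six is treated in \S\ref{dimsix} and the removal of singularities in \S\ref{sing}. In \S\ref{high} we divide the structures on $\R^8$ into two classes and give examples which show that the six-dimensional classification does not persist.

\begin{remark}
Several ingredients are borrowed. Lemma~\ref{nocurves} is the argument by which LeBrun~\cite{LeB} excludes an \ocs{} on $S^6$. For algebraic sections, the fact that the degree is one is already used in~\cite{BSV}. Lemma~\ref{harm} is a Euclidean form of Robinson's construction of null fields (compare~\cite{HM}). The vector fields in \S\ref{high} are of the kind known as quasi-translations~\cite{dB}, and the one in Proposition~\ref{stein} is due to Winkelmann~\cite{Win}.
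\end{remark}

\section{Orthogonal complex structures}\label{def}

\subsection{Definitions and examples}

Throughout $n\geq 2$, and $\langle\cdot,\cdot\rangle$ denotes the complex bilinear extension of the Euclidean inner product to $\C^{2n}$. A linear orthogonal complex structure $J$ on $\R^{2n}$ is determined by its $(-\i)$-eigenspace
\begin{equation}\label{eigen}
L=\{\i y-Jy : y\in\R^{2n}\},
\end{equation}
which is isotropic of dimension $n$. The structures inducing a given orientation form a projective manifold $Z_n$, with $Z_2\simeq\CP^1$ and $Z_3\simeq\CP^3$. We always use the orientation of the structure under consideration. An affine subspace $p+L\subset\C^{2n}$ with $L\in Z_n$ is called an \emph{$\alpha$-plane}. It contains exactly one real point, since $\C^{2n}=\R^{2n}\oplus L$.

\begin{defi}
An \ocs{} on a connected open set $\Omega\subset S^{2n}$ is an almost complex structure $J$ of class $C^1$ which is orthogonal for the round metric and whose Nijenhuis tensor vanishes.
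\end{defi}

This notion is conformally invariant. After stereographic projection, $J$ is a map $x\mapsto L(x)\in Z_n$. Choose unitary coordinates $z$ on $\R^{2n}$ and extend them to coordinates $(z,\tilde z)$ on $\C^{2n}$, so that $\tilde z=\bar z$ on $\R^{2n}$ and the quadratic form is $\sum z_j\tilde z_j$. The $\alpha$-planes close to $\{z=0\}$ are then given by
\begin{equation}\label{plane}
z=w+\mu\tilde z,
\end{equation}
where $w\in\C^n$ and $\mu$ is a skew-symmetric matrix. Locally $J$ is thus described by a matrix function $\mu(x)$, and the plane $x+L(x)$ has $w=z-\mu\bar z$. The next lemma is well known.

\begin{lemma}\label{int}
An orthogonal almost complex structure is an \ocs{} if and only if the derivative of $L$ at each point $x$ vanishes in the directions of $L(x)$. In this case the entries of $\mu$ and $w$ are $J$-holomorphic.
\end{lemma}

\begin{proof}
The space $L$ is spanned by the vector fields $V_j=\partial_{\bar z_j}+\sum_l\mu_{lj}\partial_{z_l}$. The bracket $[V_j,V_m]=\sum_l(V_j\mu_{lm}-V_m\mu_{lj})\partial_{z_l}$ lies in $L$ only if it is zero. Hence $J$ is integrable if and only if $V_j\mu_{lm}$ is symmetric in $j,m$. Being skew in $l,m$, it then vanishes. Finally, $V_j\mu=0$ gives $V_jw=0$.
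\end{proof}

\begin{defi}
An \emph{$\alpha$-fibration} is a holomorphic map $L:\C^{2n}\to Z_n$ which is constant on each of the $\alpha$-planes $p+L(p)$.
\end{defi}

These planes partition $\C^{2n}$. By Lemma~\ref{int}, the restriction of an $\alpha$-fibration to $\R^{2n}$ is an \ocs.

\begin{ex}\label{warp}
Let $J_1:\C\to Z_{n-1}$ be holomorphic and let $J_0$ be the standard structure on $\C$. By Lemma~\ref{int}, $J_1(\zeta)\oplus J_0$ is an \ocs{} on $\R^{2n-2}\times\C$. For $n=3$ this is what we call a \emph{warped product}. It is given by an arbitrary holomorphic map $\C\to\CP^1$. The warped products of~\cite{BSV} in higher dimensions are more general, but they too preserve a fixed orthogonal splitting of $\R^{2n}$.
\end{ex}

\begin{ex}\label{lines}
Write $\C^{2n}=W\oplus W^*$ according to the coordinates $(z,\tilde z)$. A \emph{line fibration} of $W=\C^n$ is a holomorphic map $\ell:W\to\mathbb{P}(W)$ which is constant on each line $z+\ell(z)$. If $\ell^0\subset W^*$ denotes the annihilator of $\ell$, then
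$$
L(z,\tilde z)=\ell(z)\oplus\ell(z)^0
$$
is an $\alpha$-fibration. The corresponding \ocs{} on $\R^{2n}=\C^n$ is multiplication by $-\i$ along the lines and by $\i$ on their orthogonal complements.
\end{ex}

\subsection{The twistor bundle}

We regard $S^{2n}$ as the set of real points of the quadric $\Q\subset\CP^{2n+1}$ defined by a real form of signature $(2n+1,1)$. For $k\in S^{2n}$ let $C_k$ be the intersection of $\Q$ with its tangent hyperplane at $k$. The only real point of $C_k$ is $k$. Stereographic projection from a point $\infty\in S^{2n}$ identifies $\Q\setminus C_\infty$ with $\C^{2n}$, and in this chart
\begin{equation}\label{cone}
C_k=\{p:\langle p-k,p-k\rangle=0\},\qquad k\in\R^{2n}.
\end{equation}

The projective $n$-planes in $\Q$ form two families. Let $\Z$ be the family containing the closures of the $\alpha$-planes. It is a projective manifold, and $(\mu,w)$ are holomorphic coordinates on it. Each $P\in\Z$ has exactly one real point $\pi(P)$, and $\pi:\Z\to S^{2n}$ is the twistor bundle. We have $P\subset C_{\pi(P)}$, whereas $P\cap C_k$ is a hyperplane of $P$ for every $k\neq\pi(P)$.

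At $\mu=0$, $w=0$ we have $\d w=\pi^*\d z$. Thus the differential of $\pi$ at $P$ is complex linear for the complex structure which $P$ defines on the tangent space of the sphere. In particular, the composition of $\pi$ with a holomorphic map has even rank everywhere. The same holds for the second family of $n$-planes.

An \ocs{} on $\Omega$ defines a section $x\mapsto P_x$ of $\pi$, where $P_x$ is the closure of $x+L(x)$. By Lemma~\ref{int} its image $X\subset\Z$ is a $C^1$-submanifold with complex tangent spaces, and hence a complex submanifold. It follows that $J$ is real analytic. We identify $X$ with $(\Omega,J)$.

\subsection{The focal divisor}

Consider the incidence manifold and its evaluation map
$$
Y=\{(x,p)\in X\times\Q : p\in P_x\},\qquad \ev:Y\to\Q,\quad (x,p)\mapsto p.
$$
The manifold $Y$ is a holomorphic $\CP^n$-bundle over $X$, so it has the same dimension as $\Q$. Given $x\in\Omega\cap\R^{2n}$, we say that the coordinates are \emph{centred at $x$} if $z(x)=0$ and $\mu(x)=0$. Then $\d w=\d z$ at $x$, so $w$ is a holomorphic chart of $X$ near $x$. By \eqref{plane} we have $\ev(w,\tilde z)=(w+\mu(w)\tilde z,\tilde z)$, and the Jacobian of $\ev$ is
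\begin{equation}\label{jac}
\delta(w,\tilde z)=\det(1+A),\qquad A_{lm}=\sum_j\frac{\partial\mu_{lj}}{\partial w_m}\,\tilde z_j .
\end{equation}
In particular $\ev$ is a local biholomorphism at each point $(x,x)$.

The ramification divisor $F\subset Y$ of $\ev$ will be called the \emph{focal divisor}. It contains no fibre $P_x$. The canonical bundles of $Y$ and $\Q$ restrict to $\mathcal{O}(-n-1)$ and $\mathcal{O}(-2n)$ on $P_x$, so $F$ cuts out a divisor of degree $n-1$ on each $P_x$.

\begin{lemma}\label{harm}
In centred coordinates, let $f$ be a holomorphic function on $X$ near the centre. Then the function $f/\delta(w,\bar z)$ is harmonic for the Euclidean metric.
\end{lemma}

\begin{proof}
The form $\Psi=f\,\d w_1\wedge\dots\wedge\d w_n$ is closed and of type $(n,0)$ for $J$. On a Hermitian $n$-fold the Hodge star acts on $(n,0)$-forms as a constant. Hence $\Psi$ is also co-closed, and its Cartesian coefficients are harmonic. Differentiating $w=z-\mu(w)\bar z$ gives $(1+A)\,\d w=\d z-\mu\,\d\bar z$, where $A$ is evaluated at $\tilde z=\bar z$. The coefficient of $\d z_1\wedge\dots\wedge\d z_n$ in $\Psi$ is therefore $f/\delta$.
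\end{proof}

\section{The degree of a twistor section}\label{degree}

In this section $K\subset S^{2n}$ is a closed set such that
\begin{equation}\label{small}
\H^1(K)=0,\qquad\text{or}\qquad n=3\ \text{ and }\ \H^2(K)=0,
\end{equation}
and $J$ is an \ocs{} on the connected open set $\Omega=S^{2n}\setminus K$. The labels (A1)--(A5) refer to standard results stated in the appendix.

\begin{lemma}\label{nocurves}
The manifold $X$ contains no compact analytic set of positive dimension. In particular $K$ is not empty.
\end{lemma}

\begin{proof}
By (A2) the topological dimension of $K$ is less than $2n-3$. Alexander duality then gives $H^2(\Omega,\R)=0$. A K\"ahler form of $\Z$ is therefore exact on $X$, and the claim follows from Stokes' theorem.
\end{proof}

Put $G=\Q\setminus\bigcup_{k\in K}C_k$. This set is open and contains $\Omega$. Locally the cones $C_k$ are the images of a single one under conformal maps depending smoothly on $k$. By (A1) it follows that
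\begin{equation}\label{meas}
\H^{s}(K)=0\quad\Longrightarrow\quad\H^{4n-2+s}(\Q\setminus G)=0.
\end{equation}
Hence $G$ is dense, and it is connected if $\H^1(K)=0$.

\begin{lemma}\label{degone}
The map $\ev:\ev^{-1}(G)\to G$ is biholomorphic.
\end{lemma}

\begin{proof}
For $p\in\Q$ let $\Sigma_p=\{x\in S^{2n}:p\in C_x\}$. If $p\in P_x$, then $x\in\Sigma_p$. As $p$ varies in a compact subset of $G$, the sets $\Sigma_p$ fill a compact subset of $\Omega$. Hence $\ev$ is proper over $G$. Its fibres over $G$ are compact analytic subsets of $X$, so they are finite by Lemma~\ref{nocurves}. Thus $\ev$ is a finite branched covering over each component of $G$, and it is enough to show that its degree is one.

Suppose $\H^1(K)=0$, so that $G$ is connected. The only preimage of a real point $x\in\Omega$ is $(x,x)$, and there $\ev$ is unramified. So the degree is one.

Suppose $n=3$. Project from a point of $K$, so that $G\subset\C^6$. Let $p=a+\i y\in G$ be a regular value with $y\neq0$. Then
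$$
\Sigma_p=\{x\in\R^6 : |x-a|=|y|,\ \langle x-a,y\rangle=0\}
$$
is a $4$-sphere in $\Omega$. By \eqref{eigen} we may identify $\ev^{-1}(\C^6)$ with $\Omega\times\R^6$ in such a way that $\ev$ becomes
$$
(x,y)\mapsto\Phi_y(x)+\i y,\qquad \Phi_y(x)=x-J(x)y .
$$
As $\ev$ is holomorphic, its real Jacobian $\det\d\Phi_y$ does not change sign, and it equals $1$ for $y=0$. The number of preimages of $p$ is therefore the Brouwer degree of $\Phi_y$ over $a$, computed on a tubular neighbourhood $N\subset\Omega$ of $\Sigma_p$. For \emph{any} continuous map $I:N\to Z_3$, the solutions of $x-I(x)y=a$ lie on $\Sigma_p$. So this degree depends only on the homotopy class of $J|_N$. Since $\pi_4(\CP^3)=0$, we may replace $J$ by a constant. Then $\Phi_y$ is a translation and the degree is one.
\end{proof}

For $k\in K$ let $Y_k=\ev^{-1}(C_k)$. This is a bundle of hyperplanes over $X$, and so it is an irreducible hypersurface of $Y$.

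\begin{lemma}\label{focal}
There are finitely many points $k\in K$ and positive integers $m_k$ such that $F=\sum m_kY_k$ and $\sum m_k=n-1$.
\end{lemma}

\begin{proof}
Fix $x$ and let $D$ be an irreducible component of $F\cap P_x$. By Lemma~\ref{degone}, $D$ is covered by the cones $C_k$ with $k\in K$. We claim that it lies in one of them. Suppose not. On a coordinate ball in the regular part of $D$, the cone $C_k$ is the zero set of a holomorphic function $f_k$. This function depends smoothly on $k\in S^{2n}$ and is not identically zero for $k\in K$. Each zero of such an $f_k$ is a regular zero of $f_k$ or of one of its higher partial derivatives. By the implicit function theorem, the union of the zero sets is covered by countably many locally Lipschitz images of subsets of $K\times\R^{2n-4}$. Since $\H^2(K)=0$, this union is $\H^{2n-2}$-null by (A1). It cannot fill the ball, and the claim follows. Hence $D=P_x\cap C_k$ for some $k\in K$.

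Now let $F_0$ be an irreducible component of $F$. Its fibres over $X$ have dimension $n-1$. So it has a point at which the support of $F$ is smooth and projects submersively to $X$. Near this point the fibre over $x$ is a piece of a hyperplane
$$
H_x=P_x\cap C_{k(x)},\qquad k(x)\in K,
$$
and $H_x$ depends holomorphically on $x$. Besides $P_x$, exactly one $n$-plane $P'_x$ of $\Q$ contains $H_x$. It belongs to the second family and depends holomorphically on $x$. It is spanned by $H_x$ and $k(x)$, so $k(x)$ is its real point. Consequently $x\mapsto k(x)$ is smooth and has even rank everywhere. As its image is $\H^2$-null, the rank is zero. An open subset of $F_0$ thus lies in a single $Y_k$, whence $F_0=Y_k$. Restriction to a fibre gives $\sum m_k=n-1$.
\end{proof}

Recall that a Hermitian metric is \emph{balanced} if its fundamental $2$-form is co-closed.

\begin{proposition}\label{key}
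There is a point $\infty\in K$ such that the following hold after stereographic projection from it.
\begin{itemize}
\item[(i)] In centred coordinates, $\delta(0,\tilde z)=1$ for all $\tilde z$.
\item[(ii)] The $\alpha$-planes $x+L(x)$, $x\in\Omega$, are pairwise disjoint. Their union $U\subset\C^{2n}$ is open and contains $G$. The extension of $L$ to $U$ which is constant on each plane is holomorphic.
\item[(iii)] The Euclidean metric is balanced for $J$.
\end{itemize}
\end{proposition}

\begin{proof}
We first project from any point $\infty\in K$. With the notation of Lemma~\ref{focal}, put
$$
u(p)=\prod_{k\neq\infty}\langle p-k,p-k\rangle^{m_k}.
$$
In centred coordinates, $\delta$ and $u\circ\ev$ are polynomials in $\tilde z$ with the same divisor. Hence $\delta=g(w)\cdot(u\circ\ev)$ with $g$ holomorphic. By Lemma~\ref{harm} with $f=g$, the function
$$
\frac1u=\prod_{k\neq\infty}|x-k|^{-2m_k}
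$$
is harmonic on an open subset of $\R^{2n}$. By analyticity it is harmonic wherever it is finite. Near one of the points $k$, the leading term of its Laplacian is a non-zero multiple of $m_k(m_k+1-n)|x-k|^{-2m_k-2}$. Therefore $m_k=n-1$. Since the multiplicities add up to $n-1$, only one point of $K$ occurs in $F$. We now take this point as $\infty$.

The polynomial $\delta(0,\tilde z)$ then has no zeros and equals $1$ at the origin, which proves (i). Moreover $\ev$ is a local biholomorphism over $\C^{2n}$. By Lemma~\ref{degone} it is bijective over the dense open subset $G$, so it is injective over $\C^{2n}$. This proves (ii). The linear part of (i) says that $\sum_l\partial\mu_{lj}/\partial z_l=0$ at the centre, for every $j$. Up to a constant factor, these sums are the $(0,1)$-components of the divergence of $J$. This proves (iii).
\end{proof}

If $K$ is a single point, then $G=\C^{2n}$. We have thus shown:

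\begin{theorem}\label{entire}
For $n\geq2$, restriction to $\R^{2n}$ is a bijection from the $\alpha$-fibrations of $\C^{2n}$ onto the orthogonal complex structures on $\R^{2n}$. The Euclidean metric is balanced for each of them.
\end{theorem}

\begin{corollary}
A complete Hermitian manifold whose Levi-Civita connection is flat is balanced.
\end{corollary}

\begin{proof}
In complex dimension one there is nothing to prove. Otherwise apply Theorem~\ref{entire} to the universal cover.
\end{proof}

\begin{remark}
For $n=2$ the matrix $\mu$ has one independent entry and (i) says that $\d\mu=0$. So Proposition~\ref{key} contains the theorems of~\cite{Wood} and~\cite{SV} quoted in the introduction.
\end{remark}

\section{Dimension six}\label{dimsix}

A tangent vector $\xi$ to $Z_3$ at $L$ is a linear map $L\to\C^6/L$, represented by a skew-symmetric $(3\times3)$-matrix. If $\xi\neq0$, its kernel is a line in $L$.

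\begin{lemma}\label{rank}
Let $n=3$ and assume (i) of Proposition~\ref{key}. At each point where $\d L\neq0$ we have $\d L=\langle e,\cdot\rangle\,\xi$, where $\xi$ is a tangent vector to $Z_3$ and $e$ spans its kernel.
\end{lemma}

\begin{proof}
Use centred coordinates. For $v\in\C^3$ let $[v]$ be the matrix of the cross product with $v$. Write $\mu=[\phi]$ and let $T$ be the matrix $\partial\phi/\partial w$ at the centre. Then $A=-[\tilde z]\,T$. The adjugate of $[\tilde z]$ is $\tilde z\tilde z^t$ and its determinant is zero. Hence
$$
\delta(0,\tilde z)=1-\operatorname{tr}\big([\tilde z]\,T\big)+\tilde z^t\operatorname{adj}(T)\,\tilde z .
$$
The vanishing of the linear term means that $T$ is symmetric. Then $\operatorname{adj}(T)$ is symmetric too, and it must vanish. So $T=aa^t$ for some $a\in\C^3$, that is, $\d\mu=(a^t\d z)\,[a]$ at the centre. The kernel of $[a]$ is spanned by $e=\sum a_j\partial_{\bar z_j}$, and $a^t\d z=2\langle e,\cdot\rangle$.
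\end{proof}

\begin{theorem}\label{six}
Let $K\subset S^6$ be closed with $\H^2(K)=0$ and let $J$ be an \ocs{} on $S^6\setminus K$. Then stereographic projection from a suitable point of $K$ identifies $J$ with the restriction of a warped product on $\R^6$. In particular, every \ocs{} on $\R^6$ is isometric to a warped product.
\end{theorem}

\begin{proof}
Project from the point given by Proposition~\ref{key}. We may assume that $L$ is not constant. By Lemma~\ref{rank}, on some open set we can write $L=\Lambda\circ t$. Here $t$ is a holomorphic submersion onto a disc, with connected fibres, and $\Lambda$ is a holomorphic embedding of the disc into $Z_3$. Let $e(t)$ be a holomorphic generator of the kernel of $\Lambda'(t)$. Then both $e(t)$ and $e'(t)$ lie in $\Lambda(t)$.

By Lemma~\ref{rank}, $\d t$ is proportional to $\langle e(t),\cdot\rangle$. So each fibre of $t$ is an open subset of a real affine $4$-plane
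$$
\Pi_t=\{x\in\R^6:\langle e(t),x\rangle=c(t)\}.
$$
The set $\Pi_t\cap\Omega$ is connected by (A1), and $L$ is real analytic. Hence $L=\Lambda(t)$ on all of $\Pi_t\cap\Omega$.

Suppose that $e$ and $e'$ are linearly independent at some $t_0$. They span an isotropic plane, which meets its conjugate only in $0$. For $t\neq t_0$ close to $t_0$, the vectors $e(t_0)$, $e(t)$ and their conjugates are therefore linearly independent. Hence $\Pi_{t_0}\cap\Pi_t$ is a real $2$-plane. As $\H^2(K)=0$, this plane contains a point of $\Omega$. There $\Lambda(t_0)=L=\Lambda(t)$, a contradiction.

We may thus take $e$ to be constant. Put $\zeta=\langle e,x\rangle$. On an open set we have $e\in L$, and $\d L$ vanishes on the kernel of $\d\zeta$. By analyticity both statements hold on all of $\Omega$. The first shows that $\zeta$ is $J$-holomorphic and that $J=J_1\oplus J_0$ for the orthogonal splitting $\R^6=\ker\zeta\oplus\C$. Every level set of $\zeta$ meets $\Omega$ in a non-empty connected set. So the second statement shows that $J_1$ is a function of $\zeta$ defined on all of $\C$. It is holomorphic by Lemma~\ref{int}.
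\end{proof}

\begin{corollary}
The universal cover of a complete Hermitian threefold with flat Levi-Civita connection is a warped product. It is biholomorphic to $\C^3$.
\end{corollary}

\begin{proof}
Let $L_1(\zeta)\subset\C^4$ be the $(-\i)$-eigenspace of $J_1(\zeta)$. By Lemma~\ref{int}, the map $(x,\zeta)\mapsto(x+L_1(\zeta),\zeta)$ is a biholomorphism from the warped product onto the total space of the holomorphic vector bundle $\C^4/L_1$ over $\C$. This bundle is trivial.
\end{proof}

\begin{remark}
The hypothesis $\H^2(K)=0$ cannot be weakened to $\H^2(K)<\infty$. The inversion of $\R^4$ carries a constant structure to an \ocs{} on $\R^4\setminus\{0\}$ which has no limit at $0$. Its product with $\C$ is an \ocs{} on the complement of a round $2$-sphere in $S^6$, and it extends to no point of that sphere.
\end{remark}

\section{Removal of singularities}\label{sing}

Now let $n\geq2$ and $\H^1(K)=0$. Extensions of $J$ are unique because $\Omega$ is dense. After shrinking $K$, we may therefore assume that $J$ extends to no larger open set. We project from the point $\infty$ of Proposition~\ref{key} and put $K'=K\setminus\{\infty\}$. The set $K'$ is totally disconnected, and our aim is to show that it is empty.

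Let $B=\C^{2n}\setminus U$. By \eqref{meas} we have $\H^{4n-1}(B)=0$. So $U$ meets every connected open subset of $\C^{2n}$ in a dense connected set. For $p\in U$ let $\kappa(p)\in\Omega$ be the real point of the plane through $p$.

\begin{lemma}\label{kappa}
The map $\kappa$ extends to a continuous map $\C^{2n}\to\R^{2n}$. For $p\in B$ we have $\kappa(p)\in K'$ and $p\in C_{\kappa(p)}$.
\end{lemma}

\begin{proof}
By \eqref{eigen} we have $|\kappa(p)-\Re p|=|\Im p|$ on $U$, so $\kappa$ is locally bounded. Since $U$ meets each ball in a connected set, the set of limit values of $\kappa$ at a point $p\in B$ is non-empty and connected. A limit value $x\in\Omega$ would give $p\in x+L(x)\subset U$. So all limit values lie in $K'$, and there is only one. The equation $\langle p-\kappa(p),p-\kappa(p)\rangle=0$ persists in the limit.
\end{proof}

\begin{lemma}\label{mero}
The map $L:U\to Z_n$ extends meromorphically to $\C^{2n}$.
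\end{lemma}

\begin{proof}
Let $S\subset B$ be the closed set of points near which $L$ has no meromorphic extension. A meromorphic map on a connected open set $O$ which agrees with $L$ somewhere does so on all of $O\cap U$, because $O\cap U$ is connected. By (A3) the domain $\C^{2n}\setminus S$ is therefore pseudoconvex.

Suppose $p\in S$ and put $k=\kappa(p)$. Choose a decreasing sequence of compact open subsets $K_j$ of $K'$ whose intersection is $\{k\}$. The sets $S_j=S\cap\kappa^{-1}(K_j)$ are open and closed in $S$. Hence their complements are locally pseudoconvex, and so pseudoconvex by (A4). Again by (A4), the complement of $S_\infty=\bigcap_jS_j$ is pseudoconvex.

Now $p\in S_\infty\subset C_k$ by Lemma~\ref{kappa}, and the cone \eqref{cone} is irreducible. So (A5) gives $S_\infty=C_k\cap\C^{2n}$. However, for $x\in\Omega$ the function
$$
v\mapsto\langle x+v-k,x+v-k\rangle=|x-k|^2+2\langle x-k,v\rangle
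$$
is not constant on $L(x)$, since the real vector $x-k$ does not lie in $L(x)=L(x)^\perp$. It therefore has a zero, and $C_k$ meets $U$. This contradiction shows that $S$ is empty.
\end{proof}

\begin{theorem}\label{remove}
Let $n\geq2$ and let $K\subset S^{2n}$ be closed with $\H^1(K)=0$. Then every \ocs{} on $S^{2n}\setminus K$ extends to the complement of one point of $K$. After stereographic projection from this point, it is the restriction of an $\alpha$-fibration.
\end{theorem}

\begin{proof}
By Theorem~\ref{entire} it remains to show that $K'$ is empty. If $L$ is holomorphic near a real point, then $J$ extends to that point by Lemma~\ref{int} and continuity. So $K'$ is the set of real points of the indeterminacy locus of $L$. It is a totally disconnected real analytic set and hence discrete.

Suppose $k\in K'$. Let $E\subset Z_n$ be the fibre over $k$ of the graph of the meromorphic map $L$. This is a projective variety, and it has positive dimension because $k$ is a point of indeterminacy. We claim that
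\begin{equation}\label{fibre}
\kappa^{-1}(k)=\bigcup_{\Lambda\in E}(k+\Lambda).
\end{equation}
Let $\kappa(p)=k$ and choose $p_j\in U$ converging to $p$. The points $x_j=\kappa(p_j)$ converge to $k$. A subsequence of $L(x_j)$ converges to some $\Lambda\in E$, and then $p\in k+\Lambda$. Conversely, every $\Lambda\in E$ is the limit of a sequence $L(p_j)$ with $p_j\in U$ and $p_j\to k$. The planes $p_j+L(p_j)$ converge to $k+\Lambda$, and on them $\kappa$ takes the values $\kappa(p_j)\to k$. Hence $\kappa=k$ on $k+\Lambda$. This proves \eqref{fibre}.

So $\kappa^{-1}(k)$ is an algebraic cone containing infinitely many $n$-planes. Its complex codimension $c$ is therefore less than $n$. Let $N\subset\R^{2n}$ be an open ball about $k$ containing no other point of $K'$, and put $M=\kappa^{-1}(N)$. By \eqref{fibre} the homotopy
$$
(s,p)\mapsto\kappa(p)+s\,\big(p-\kappa(p)\big),\qquad 0\leq s\leq1,
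$$
preserves the fibres of $\kappa$ in $M$. It retracts the pair $(M,M\setminus\kappa^{-1}(k))$ onto $(N,N\setminus\{k\})$. The real cohomology of this pair is thus concentrated in degree $2n$. On the other hand, by Poincar\'e duality its cohomology in degree $2c$ is the top-dimensional Borel--Moore homology of $\kappa^{-1}(k)$, which contains the non-zero fundamental class. Since $2c<2n$, this is a contradiction.
\end{proof}

\begin{remark}
The condition $\H^1(K)=0$ is optimal for $n=2$, where $S^2\times H^2$ is conformal to the complement of a circle. For $n=3$ it is improved by Theorem~\ref{six}. We do not know whether $\H^2(K)=0$ suffices for $n\geq4$.
\end{remark}

\section{Higher dimensions}\label{high}

\subsection{Dimension eight}

We use the following classical form of triality~\cite{Che}. The manifold $Z_4$ is a smooth quadric in $\CP^7$. Two of its points are orthogonal if and only if the corresponding subspaces of $\C^8$ intersect non-trivially. Its maximal linear subspaces are the sets
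$$
\{L:e\in L\}\qquad\text{and}\qquad\{L:\dim(L\cap L')=3\},
$$
where $e\neq0$ is a null vector and $L'$ is a maximal isotropic subspace of the opposite family.

\begin{theorem}\label{eight}
Up to isometry, the orthogonal complex structures on $\R^8$ are the following:
\begin{itemize}
\item[(i)] the structures $J_\zeta\oplus J_0$ on $\R^6\times\C$, where each $J_\zeta$ is isometric to a warped product on $\R^6$ and $\zeta\mapsto J_\zeta(x)\in Z_3$ is holomorphic for every $x$;
\item[(ii)] the structures obtained from line fibrations of $\C^4$ as in Example~\ref{lines}.
\end{itemize}
\end{theorem}

\begin{proof}
Both kinds are integrable by Lemma~\ref{int}. Conversely, an \ocs{} on $\R^8$ comes from an $\alpha$-fibration $L$ by Theorem~\ref{entire}. If $L(p)\cap L(p')=0$, then the planes through $p$ and $p'$ meet without being equal, which is impossible. So the values of $L$ are pairwise orthogonal, and they lie in a maximal linear subspace of $Z_4$.

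Suppose they all contain $e$. Write $\R^8=\R^6\times\C$ with $e$ proportional to $\partial_{\bar\zeta}$. The slices $\R^6\times\{\zeta\}$ are complex submanifolds, so Theorem~\ref{six} applies to them. Moreover $\partial_{\bar\zeta}L=0$ by Lemma~\ref{int}. This is case (i).

Suppose instead that they all meet $L'$ in a hyperplane. Choose unitary coordinates with $L'=W^*$. Then $L=\ell\oplus\ell^0$ for a holomorphic map $\ell:W\oplus W^*\to\mathbb{P}(W)$. For fixed $z$, the affine hyperplanes $\tilde z+\ell(z,\tilde z)^0$ partition $W^*$, so they are parallel. Hence $\ell$ depends on $z$ only and is a line fibration. This is case (ii).
\end{proof}

We do not attempt to list the line fibrations of $\C^4$. The next result shows that case (ii) produces new structures, even among those given by rational functions.

\begin{proposition}\label{nonsplit}
There is an \ocs{} on $\R^8$, given by rational functions, which preserves no fixed linear subspace other than $0$ and $\R^8$. In particular it is not a warped product.
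\end{proposition}

\begin{proof}
On $W=\C^4$ put
$$
a=z_1-z_2z_4+z_3^2,\qquad b=z_4-2az_3+a^2z_2,
$$
and let $V=b\,\partial_1+\partial_2+a\,\partial_3+a^2\partial_4$. Then
$$
Va=b-z_4+2az_3-a^2z_2=0,\qquad Vb=a^2-2a^2+a^2=0 .
$$
So $V$ is constant along its integral curves. It has no zeros and hence spans a line fibration $\ell$. The functions $b,1,a,a^2$ are linearly independent, as one sees in the coordinates $(a,z_2,z_3,z_4)$. Thus the lines $\ell(z)$ span $W$.

Suppose the associated \ocs{} preserves a subspace of $\R^8$, and let $\rho$ be the complexified orthogonal projection onto it. Then $\rho$ preserves every $L=\ell\oplus\ell^0$. For $\ell\neq\ell'$ the intersection of the corresponding spaces is $(\ell+\ell')^0$, and these intersections span $W^*$. So $\rho$ preserves $W^*$, and being real it preserves $W$. Therefore $\rho$ preserves each line $\ell=L\cap W$. It acts on this line as $0$ or $1$, and by continuity the value does not depend on the line. Since the lines span $W$, we get $\rho=0$ or $\rho=1$.
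\end{proof}

By Lemma~\ref{nocurves} no \ocs{} on $\R^{2n}$ extends to $S^{2n}$. A M\"obius transformation relating two such structures is therefore a similarity. So this example is not conformally equivalent to a warped product either.

\subsection{Structures which are not Stein}

\begin{proposition}\label{stein}
For every $n\geq5$ there is an \ocs{} on $\R^{2n}$, given by rational functions, which is not Stein. In particular it is not biholomorphic to $\C^n$.
\end{proposition}

\begin{proof}
Taking products with $\C$, we may assume $n=5$. Put $h=z_1z_4-z_2z_3$ and consider Winkelmann's vector field
$$
V=z_1\partial_3+z_2\partial_4+(1+h)\,\partial_5 .
$$
It has no zeros and annihilates $z_1$, $z_2$ and $h$. So it spans a line fibration $\ell$ of $\C^5$. Let $X$ be $\R^{10}$ with the associated \ocs. The map $\kappa:\C^{10}\to X$ is a holomorphic submersion whose fibres are the planes of the $\alpha$-fibration. The closed complex submanifold
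$$
\{(z,\tilde z): h=-1,\ z_5=0,\ \tilde z\in\ell(z)^0\}\subset\C^{10}
$$
is mapped submersively onto $\C^2\setminus\{0\}$ by $(z_1,z_2)$. Each fibre of this map is a single plane of the $\alpha$-fibration. Hence $X$ contains $\C^2\setminus\{0\}$ as a closed complex submanifold, and $X$ is not Stein.
\end{proof}

\appendix

\section{}

\subsection{Hausdorff measure}

The following facts can be found in~\cite{Chi} and~\cite[Chapters VII and VIII]{HW}.

\begin{itemize}
\item[(A1)] If $\H^s(K)=0$, then every locally Lipschitz image of a subset of $K\times\R^d$ is $\H^{s+d}$-null. A closed $\H^{m-1}$-null subset of a connected $m$-manifold has dense and connected complement.
\item[(A2)] If $K$ is compact and $\H^{d+1}(K)=0$, then $K$ has topological dimension at most $d$. Its \v{C}ech cohomology then vanishes in degrees above $d$.
\end{itemize}

\subsection{Extension theorems}

For the next three results we refer to~\cite{Siu} and~\cite{JP}.

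\begin{itemize}
\item[(A3)] (Levi) A meromorphic function on a Hartogs figure extends meromorphically to the associated polydisc. The same therefore holds for meromorphic maps to projective varieties. A domain in $\C^m$ which contains this polydisc whenever it contains the Hartogs figure, for every biholomorphic image of the pair, is pseudoconvex.
\item[(A4)] A domain in $\C^m$ which is pseudoconvex near each boundary point is pseudoconvex. So is an increasing union of pseudoconvex domains. Pseudoconvex domains are domains of holomorphy.
\item[(A5)] (Thullen) If $S$ is a proper closed subset of an irreducible hypersurface in $\C^m$, then every holomorphic function on $\C^m\setminus S$ extends to $\C^m$.
\end{itemize}

\end{document}
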